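# Path-dependent BSDEs with distributional drivers: well-posedness and a sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Issoglio and Russo solved the BSDE whose driver contains $Z_r\,b(r,W_r)$, with $b$ a Schwartz distribution, for Markov data, and left the non-Markov case open. We solve this equation for path-dependent terminal conditions and drivers, for every $b$ they allow. Lipschitz functionals of the path are always covered. The solution is unique in an intrinsic class and is the limit of the classical solutions with smoothed $b$. The exponent in our general hypothesis on the data is sharp up to the endpoint. We also show that uniqueness fails for the unrestricted Issoglio–Russo definition.

## 1. The problem and previous results

Let $W$ be a $d$-dimensional Brownian motion on Wiener space, with law $\mathbb P$ and augmented filtration $(\mathcal F_t)$. By scaling we take the horizon to be $1$. We study
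$$Y_t=\xi+\int_t^1Z_r\,b(r,W_r)\,dr+\int_t^1f(r,Y_r,Z_r)\,dr-\int_t^1Z_r\,dW_r,\tag{1}$$
where $Y$ is vector valued, $f$ is random, and $b(r,\cdot)$ is a distribution. For a bounded vector field $l$, put
$$A^Z_t(l)=\int_0^tZ_r\,l(r,W_r)\,dr .$$

Let $E_0$ be a space that contains $b$ and in which $C_c([0,1]\times\mathbb R^d)$ is dense. Following [IR, Definition 3.3], an *IR-solution relative to $E_0$* is a continuous adapted $Y$, with $Y_1=\xi$ and covariation $[Y,W]=\int Z\,dr$, such that:

- $A^Z$ extends continuously from $C_c$ to $E_0$, for uniform convergence in probability;
- $[A^Z(b),N]=0$ for every continuous local martingale $N$;
- $Y-Y_0+A^Z(b)+\int_0^\cdot f(r,Y_r,Z_r)\,dr$ is a square-integrable martingale.

**The theorem to be improved.** Let $b\in E_0=C([0,1];H^{-\beta_0}_q)$, with $0<\beta_0<\frac12$ and $2\vee\frac d{1-\beta_0}<q<\frac d{\beta_0}$. Let $f=f(r,W_r,y,z)$ and $\xi=\Phi(W_1)$, with $\Phi$ in a suitable Sobolev space $H^{1+\delta}_{p_0}\subset C^1$. Then an IR-solution exists [IR, Theorem 5.13]. It is unique among processes $u(t,W_t)$ with $u\in C([0,1];H^{1+\delta}_{p_0})$ [IR, Proposition 5.15]. The non-Markov case is left open at the end of [IR, Section 5].

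**Other work.**

- Issoglio and Jing [IJ], and Issoglio [I] for quadratic nonlinearities, also treat Markov data.
- Barrasso and Russo [BR1, BR2] pose the backward equation under the law of a general forward process, which may be path-dependent.
- Becherer, Perkowski, Sun and Villanueva Mariz [BPSV] work under the law of the singular diffusion $dX=b(t,X)dt+dW$. For Markov data they reach enhanced drifts in $\mathcal C^{-\alpha}$, $\alpha<2/3$, and quadratic drivers.
- Young and rough BSDEs [SZZ, FSZZ] concern drivers that are singular in time.

To my knowledge, no previous result solves (1) for general Lipschitz functionals of the path. Solving under the law of $X$ does not do so. That law is in general singular with respect to $\mathbb P$, so estimates under it do not control $Z$ along $W$, and they do not define $A^Z$.

## 2. Results

Throughout,
$$0<\beta<\tfrac12,\qquad 2<q\le\infty,\qquad \kappa:=\beta+\tfrac dq<1,\qquad \tfrac1p:=\tfrac12+\tfrac1q.\tag{2}$$

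Put $\|l\|_E=\sup_t\|l(t)\|_{B^{-\beta}_{q,1}}$. Let $\mathcal D$ consist of the Borel vector fields with $\|l\|_E<\infty$ that are bounded together with all their space derivatives. Let $\mathcal D_K=\{l\in\mathcal D:\|l\|_E\le K\}$, and let $E$ be the completion of $\mathcal D$.

For $\beta_0<\beta$, the space $C([0,1];H_q^{-\beta_0})$ embeds continuously in $E$. So does $C([0,1];\mathcal C^{-\beta_0})$ when $q=\infty$. The conditions on $\beta$ in (2) are open, so every $b$ allowed in [IR] is covered.

For $c\in\mathcal D$, let $\mathbb P^c\sim\mathbb P$ be the Girsanov measure under which $W^c=W-\int c(r,W_r)dr$ is a Brownian motion. Set
$$\|X\|_{m,K}=\sup_{c\in\mathcal D_K}\|X\|_{L^m(\mathbb P^c)} .$$
Since $L^1(\mathbb P)$ is separable, the supremum can be taken over a fixed countable set.

**Definition.** Let $b\in E$. Let $Y$ be continuous and adapted, and $Z$ predictable with $\mathbb E\int_0^1|Z|^2dr<\infty$. The pair is a *robust solution* if, for some $m>1$ and every $K$,
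$$\Big\|\sup_t|A^Z_t(l)|\Big\|_{m,K}\le C_K\|l\|_E\qquad(l\in\mathcal D),\tag{3}$$
and (1) holds with its singular term given by the continuous extension $A^Z(b)$.

Thus the continuity of $A^Z$ required in [IR] is asked to be uniform over these equivalent measures. No functional form is imposed on $Y$.

Data $(\xi_n,f_n)$ are *of level $n$* if $\xi_n$ is a Borel function of $(W_{i2^{-n}})_{i\le2^n}$ and $f_n(t,y,z)$ is a Borel function of $t,y,z$ and $(W_{t\wedge i2^{-n}})_{i\le 2^n}$.

**Hypothesis $(H_\theta)$.** The driver $f$ is progressive. There are data $(\xi_n,f_n)$ of level $n$, $n\ge0$, such that $f$ and all $f_n$ are $L$-Lipschitz in $(y,z)$, and for all $m,K<\infty$,
$$\|\xi\|_{m,K}+\sup_t\|f(t,0,0)\|_{m,K}<\infty,$$
$$\|\xi-\xi_n\|_{m,K}+\sup_t\Big\|\sup_{y,z}\frac{|f-f_n|(t,y,z)}{1+|y|+|z|}\Big\|_{m,K}\le C_{m,K}2^{-n\theta}.$$

For $a\in\mathcal D$, let $(Y^a,Z^a)$ be the classical Pardoux–Peng solution of (1) with $b=a$.

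**Theorem 1.** Let $b\in E$, and assume $(H_\theta)$ for some $\theta>\beta$.

1. Equation (1) has exactly one robust solution $(Y,Z)$. It satisfies (3) with $m=p$.
2. As $a\to b$ in $E$, with $a\in\mathcal D$,
$$\mathbb E\sup_t|Y^a_t-Y_t|^p+\mathbb E\Big(\int_0^1|Z^a-Z|^2dr\Big)^{p/2}\to0,\qquad \sup_t\|Y_t^a-Y_t\|_{L^p(\mathbb P)}\le C\|a-b\|_E .$$
3. The process $A^Z(b)$ has zero quadratic variation. If $b\in E_0=C([0,1];H_q^{-\beta_0})$ with $0<\beta_0<\beta$ and $q<\infty$, then $Y$ is an IR-solution relative to $E_0$.

**Corollary 2.** Let $b\in E$, $\xi=\Phi(W,W_1)$ and $f(t,y,z)=F(t,W_{\cdot\wedge t},W_t,y,z)$, with $\Phi,F$ Borel and $F$ uniformly Lipschitz in $(y,z)$. Suppose that $\Phi(\omega,x)$ and $F(t,\omega,x,0,0)$ grow polynomially in $\|\omega\|_\infty+|x|$, uniformly in $t$. Suppose also that, for some $\alpha>2\beta$,
$$|\Phi(\omega,x)-\Phi(\omega',x)|+\frac{|F(t,\omega,x,y,z)-F(t,\omega',x,y,z)|}{1+|y|+|z|}\le C\big(1+\|\omega\|_\infty+\|\omega'\|_\infty+|x|\big)^C\|\omega-\omega'\|_\infty^\alpha .$$
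Then Theorem 1 applies. Moreover $Y_t=u(t,W)$, where $u(t,\omega)$ is the initial value of the robust solution restarted at time $t$ from the path $\omega$.

If $F=0$ and $\Phi=\Phi(\omega)$, we have the Feynman–Kac formula
$$u(t,\omega)=\mathbb E\,\Phi\big(\omega1_{[0,t)}+X1_{[t,1]}\big).$$
Here $X$ is the diffusion with drift $b$ started at $(t,\omega_t)$, that is, the weak limit of the diffusions with smooth drifts $a\to b$.

Since $2\beta<1$, the value $\alpha=1$ is always allowed. This covers, for instance, running maxima and time averages. No continuity in $x$ is needed, so the existence theorem of [IR] is a special case. Section 6 shows that the solutions in the uniqueness class of [IR] are robust, so their uniqueness result is contained too.

**Theorem 3.** Let $\beta,q$ satisfy (2), and let $0<\theta<\beta$. There is $b\in E\cap C([0,1];B^{-\beta}_{q,1})$ with the following properties, for $f=0$.

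1. Some bounded $\xi$ satisfies $(H_\theta)$ but admits no robust solution.
2. If $q<\infty$, then for $\xi=0$ there are infinitely many IR-solutions relative to $C([0,1];H_q^{-\beta})$, each with bounded $Z$.

So the threshold in Theorem 1 cannot be lowered, and uniqueness requires some restriction such as (3). I do not settle the endpoint $\theta=\beta$, and I do not claim that $\alpha>2\beta$ is optimal within the smaller class of Corollary 2.

**Method.** We approximate the data by discrete functionals, as in Zhang [Z] for regular BSDEs. The main new estimate is Proposition 6. It says that a solution of size $1$, with data on a grid of mesh $h$, has an operator $A^Z$ of norm at most about $h^{-\beta}$. The dyadic corrections have size $h^\theta$, so they are summable when $\theta>\beta$.

**Standard tools.** We use three known facts.

**(S)** *A priori estimate* [BDHPS, Proposition 3.2]. Let $m>1$ and let $B$ be a Brownian motion. Suppose $dy=-G\,dr+z\,dB$ on $[t,1]$, with $|G|\le L(|y|+|z|)+e$ and $\sup|y|\in L^m$. Then
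$$\Big\|\sup|y|+\Big(\int_t^1|z|^2dr\Big)^{1/2}\Big\|_{L^m}\le C_{m,L}\Big\||y_1|+\int_t^1e\,dr\Big\|_{L^m}.$$

**(G)** *Singular Gronwall lemma* [H, Lemma 7.1.1]. Let $0<\nu<1$ and $t\le1$, and let $N,N_0\ge0$ be integrable on $(0,t)$. If $N(r)\le N_0(r)+C\int_r^t(u-r)^{-\nu}N(u)du$, then $N(r)\le N_0(r)+C'\int_r^t(u-r)^{-\nu}N_0(u)du$.

**(K)** *Krivine's form of Grothendieck's inequality* [LT, Theorem 1.f.14]. A bounded operator $T$ between Banach lattices satisfies $\|(\sum|T\varphi_j|^2)^{1/2}\|\le K_G\|T\|\,\|(\sum|\varphi_j|^2)^{1/2}\|$.

In Sections 3–5 we fix $K\ge1$ and write $\|\cdot\|_m=\|\cdot\|_{m,K}$. Unless stated otherwise, constants depend on drifts in $\mathcal D_K$ only through $K$.

## 3. Gaussian estimates for Kolmogorov equations

Let $P_t$ be the heat semigroup, with kernel $p_t$. Let $P^a_{s,t}$ be the transition operators of the diffusion with drift $a\in\mathcal D$.

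For $r>0$, let $F^{(k)}$ be the component of degree $k$ in the Hermite expansion of $F(\sqrt r\,\cdot)$. Put
$$|F|_{\mu,r}^2=\sum_k(1+k)^\mu\|F^{(k)}\|^2_{L^2(p_1)} .$$
Then $|P_rF(0)|\le|F|_{\mu,r}$ and $|\nabla F|_{\mu-1,r}\le Cr^{-1/2}|F|_{\mu,r}$. By Mehler's formula, passing from $F$ at scale $u$ to $P_{u-r}F$ at scale $r<u$ multiplies the $k$-th component by $(r/u)^{k/2}$. Hence
$$|P_{u-r}F|_{\mu',r}\le C(1-r/u)^{-(\mu'-\mu)/2}|F|_{\mu,u}\qquad(\mu'\ge\mu).\tag{4}$$

Fix $\sigma$ with $\max(\beta,\kappa/2)<\sigma<\frac12$, and put $\nu=\frac12+\sigma<1$. In particular,
$$|P_{u-r}\nabla F|_{\sigma,r}\le Cu^\sigma(u-r)^{-\nu}|F|_{-\sigma,u}.\tag{5}$$

Let $l_j$, $j\ge0$, be the Littlewood–Paley blocks of a smooth function $l$. For $j\ge1$ write $l_j=2^{-j}\operatorname{div}L_j$ with $\|L_j\|_{L^q}\le C\|l_j\|_{L^q}$, and set $L_0=0$. The function
$$l^\sharp=\sum_j2^{-j\beta}(|l_j|+|L_j|)$$
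satisfies $\|l^\sharp\|_{L^q}\le C\|l\|_{B^{-\beta}_{q,1}}$. The next lemma is a form bound, in the spirit of the weakly form-bounded drifts of Kinzebulatov and Semënov.

**Lemma 4.** Let $r\le1$ and $l,F,\chi\in C_b^\infty$, with $|\chi|\le1$ and $|\nabla\chi|\le2r^{-1/2}$. Then
$$|\chi lF|_{-\sigma,r}\le Cr^{-\kappa/2}\|l^\sharp\|_{L^q(\operatorname{supp}\chi)}|F|_{\sigma,r}.$$
This also holds for $q=2$, provided $\kappa<1$.

*Proof.* Integration by parts gives
$$r\int|\nabla(F\sqrt{p_r})|^2\le\int\big(r|\nabla F|^2+\tfrac d2F^2\big)p_r .$$
Interpolating with the $L^2$ identity, we get $\|(1-r\Delta)^{\sigma/2}(F\sqrt{p_r})\|_{L^2}\le C|F|_{\sigma,r}$.

By duality it suffices to bound $\int\chi lFG\,p_r$ when $G$ is a polynomial and $|F|_{\sigma,r}=|G|_{\sigma,r}=1$. Choose $J\ge0$ with $2^{-J}\asymp\sqrt r$. Write $F\sqrt{p_r}=\sum_{m\ge J}F_m$, where $F_m$ has spectrum in a ball of radius $C2^m$ and $\|F_m\|_{L^2}\le C2^{-(m-J)\sigma}$. Decompose $G\sqrt{p_r}=\sum_{n\ge J}G_n$ in the same way.

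Let $m\le n$ and $\Psi=\chi F_mG_n$. The inequalities of Hölder and Bernstein give
$$\|\Psi\|_{L^{q'}}+2^{-n}\|\nabla\Psi\|_{L^{q'}}\le C2^{md/q-(m+n-2J)\sigma}.$$
Estimate $\int l_j\Psi$ directly for $j\le n$, and after one integration by parts for $j>n$. Summing over $j$,
$$\Big|\int l\Psi\Big|\le C\|l^\sharp\|_{L^q(\operatorname{supp}\chi)}2^{n\beta+md/q-(m+n-2J)\sigma}.$$
Since $\sigma>\beta$ and $2\sigma>\kappa$, the last factor sums over $J\le m\le n$ to at most $C2^{J\kappa}$. The terms with $m>n$ are symmetric. ∎

**Proposition 5.** Let $a,c\in\mathcal D_K$, $l\in\mathcal D$, $0\le s<t\le1$ and $\tau=t-s$. For bounded Borel $\phi$, put
$$v_r=P^a_{r,t}\phi,\qquad V_r=\int_r^tP^c_{r,u}(l_u\cdot\nabla v_u)\,du,\qquad[\phi]_m=(P_\tau|\phi|^m)^{1/m}.$$

(a) We have $|v_s|+\sqrt\tau\,|\nabla v_s|\le C[\phi]_2$ pointwise. The kernel of $P^a_{s,t}$ is at most $C\tau^{-d/2}$.

(b) For each $\varepsilon\in(0,\frac14)$ there is a function $\Lambda_{s,t}\ge0$, depending on $l$ but not on $\phi$, such that pointwise
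$$|V_s|+\sqrt\tau\,|\nabla V_s|\le\Lambda_{s,t}[\phi]_2+C\tau^2\|l\|_E[\phi]_4,$$
and
$$\Lambda_{s,t}\le C\|l\|_E\,\tau^{\frac{1-\kappa}2},\qquad\|\Lambda_{s,t}(W_s)\|_q\le C\|l\|_E\,\tau^{\frac{1-\beta}2-\varepsilon}\,t^{-\frac d{2q}}.\tag{6}$$

*Proof.* By bounded a.e. approximation we may take $\phi\in C_b^\infty$. For the pointwise bounds we translate the base point $(s,x)$ to $(0,0)$, so that $\tau=t$.

(a) Duhamel's formula gives
$$\nabla v_r=P_{t-r}\nabla\phi+\int_r^tP_{u-r}\nabla(a_u\cdot\nabla v_u)\,du .$$
Put $w(r)=t^{-1/2}(1-r/t)^{-3/4}$. By (4), (5), Lemma 4 and $u^{\sigma-\kappa/2}\le1$,
$$|\nabla v_r|_{\sigma,r}\le Cw(r)[\phi]_2+C\int_r^t(u-r)^{-\nu}|\nabla v_u|_{\sigma,u}\,du .$$
By (G),
$$|\nabla v_r|_{\sigma,r}\le Cw(r)[\phi]_2.\tag{7}$$
Letting $r\downarrow0$ gives the gradient bound. Also
$$|v_0(0)|\le[\phi]_2+\int_0^t|a_u\cdot\nabla v_u|_{-\sigma,u}\,du\le C[\phi]_2 .$$

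The function $z_r=(P^a_{0,t-r})^*\phi$ solves
$$z_r=P_{t-r}\phi-\int_r^tP_{u-r}\operatorname{div}(a_{t-u}z_u)\,du .$$
The same argument gives $|z_0(0)|\le C[\phi]_2$. So both $P^a_{s,t}$ and its adjoint map $L^2$ to $L^\infty$ with norm at most $C\tau^{-d/4}$. Splitting the time interval in half gives the kernel bound.

(b) First let $V_r=\int_r^tP^c_{r,u}G_u\,du$ for any $G$ that is bounded together with its space derivatives. Duhamel's formula, (5), Lemma 4 and (G) give
$$|\nabla V_r|_{\sigma,r}\le C\int_r^tu^\sigma(u-r)^{-\nu}|G_u|_{-\sigma,u}\,du .$$
We also have
$$|V_0(0)|\le\int_0^t\big(|G_r|_{-\sigma,r}+Cr^{-\kappa/2}|\nabla V_r|_{\sigma,r}\big)dr,\qquad\int_0^ur^{-\kappa/2}u^\sigma(u-r)^{-\nu}dr\le C .$$
Combining these, and letting $r\downarrow0$ for the gradient, we get
$$|V_0(0)|+\sqrt t\,|\nabla V_0(0)|\le C\int_0^t(t/u)^{1/2}|G_u|_{-\sigma,u}\,du.\tag{8}$$

Now take $G=l\cdot\nabla v$. Let $\rho=t^{1/2-\varepsilon}$. Let $\chi$ be a cutoff equal to $1$ on $B(0,\rho)$, vanishing outside $B(0,2\rho)$, with $|\nabla\chi|\le2/\rho$. By Hölder's inequality and (a), for some $c_0>0$,
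$$|(1-\chi)\nabla v_u|_{0,u}\le Ce^{-c_0\rho^2/t}w(u)[\phi]_4 .$$
Multiplication by $1-\chi$ is uniformly bounded for $|\cdot|_{0,u}$ and $|\cdot|_{1,u}$, hence for the norms in between. Estimate (7) also holds with any $\sigma'\in(\sigma,\frac12)$ in place of $\sigma$. Interpolating between $0$ and $\sigma'$ gives
$$|(1-\chi)\nabla v_u|_{\sigma,u}\le Ct^2w(u)[\phi]_4 .$$
Apply Lemma 4 to $\chi l\cdot\nabla v$ and to $l\cdot(1-\chi)\nabla v$:
$$|G_u|_{-\sigma,u}\le Cu^{-\kappa/2}w(u)\Big(\|l_u^\sharp\|_{L^q(B(0,2\rho))}[\phi]_2+t^2\|l\|_E[\phi]_4\Big).$$
Inserting this in (8) proves the pointwise bound. In the original coordinates,
$$\Lambda_{s,t}(x)=C\tau^{\frac{1-\kappa}2}\int_0^1\|l^\sharp_{s+\tau y}\|_{L^q(B(x,2\rho))}\,y^{-\frac{1+\kappa}2}(1-y)^{-\frac34}\,dy,\qquad\rho=\tau^{\frac12-\varepsilon}.$$

The first bound in (6) is immediate. By Minkowski and Fubini,
$$\|\Lambda_{s,t}\|_{L^q(dx)}\le C\|l\|_E\,\tau^{\frac{1-\kappa}2}\rho^{d/q}\le C\|l\|_E\,\tau^{\frac{1-\beta}2-\varepsilon}.$$
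The second bound in (6) now follows from the kernel bound in (a) if $s\ge t/2$, and from the first bound if $s<t/2$. ∎

We record a by-product. Let $0<\beta_1<\frac12$, $q_1\ge2$ and $\beta_1+d/q_1<1$, and choose $\sigma$ close to $\frac12$. By (8) and Lemma 4 with $F=1$, the function $V_s=\int_s^1P^c_{s,u}G_u\,du$ and its gradient are bounded by $C\sup_t\|G_t\|_{B^{-\beta_1}_{q_1,1}}$. Itô's formula then gives
$$\Big\|\sup_t\Big|\int_0^tG(r,W_r)\,dr\Big|\Big\|_2\le C\sup_t\|G_t\|_{B^{-\beta_1}_{q_1,1}}.\tag{9}$$
By mollification, this holds for all bounded Borel $G$.

## 4. The estimate on a grid

Let $h=2^{-n}$, $t_i=ih$, $I_i=[t_i,t_{i+1})$, and $\bar r=t_{i+1}$ for $r\in I_i$. Write
$$[X]_{m,s}=\mathbb E\big[|X|^m\mid\mathcal F_s\big]^{1/m},$$
with the conditional expectation taken under $\mathbb P$. Since $c\in\mathcal D_K$ implies $c1_{[0,s)}\in\mathcal D_K$, Jensen's inequality gives
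$$\|[X]_{m,s}\|_{m'}\le\|X\|_{m'}\qquad(m'\ge m).\tag{10}$$

Let $a\in\mathcal D_K$. A classical solution of $dY=-(Za+g)\,dr+Z\,dW$ is a *grid solution with source $g$* if the following holds on each $I_i$. With $(W_{t_j})_{j\le i}$ frozen as a Borel parameter,
$$Y_{t_{i+1}}=\phi(W_{t_{i+1}}),\qquad g_r=\hat g_r(W_r),\qquad Y_r=v_r(W_r),\qquad Z_r=\nabla v_r(W_r),$$
where $\phi$ and $(\bar r-r)^{1/2}\hat g_r$ are bounded and
$$v_r=P^a_{r,\bar r}\phi+\int_r^{\bar r}P^a_{r,u}\hat g_u\,du.\tag{11}$$

For fixed $a$, grid solutions form a vector space, and they remain grid solutions when the grid is refined.

For data of level $n$ with $\xi_n$ and $f_n(\cdot,0,0)$ bounded, the classical solution is a grid solution with source $f_n(\cdot,Y,Z)$. To see this, work backwards over the cells. On each cell, solve (11) with $\hat g=f_n(\cdot,v,\nabla v)$ by Picard iteration in the norm $\sup|v|+\sup(\bar r-r)^{1/2}|\nabla v_r|$, using Proposition 5(a). Then apply Itô's formula after mollifying $\phi$ and $\hat g$.

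By (10), (11) and Proposition 5(a), every grid solution satisfies, for $m\ge2$,
$$\|Z_r\|_m\le C(\bar r-r)^{-1/2}\|Y_{\bar r}\|_m+C\int_r^{\bar r}(u-r)^{-1/2}\|g_u\|_m\,du.\tag{12}$$

**Proposition 6.** Let $(Y,Z)$ be a grid solution such that, for all $m<\infty$ and all $r$,
$$\|Y_r\|_m\le D_m,\qquad\|g_r\|_m\le D_m(\bar r-r)^{-1/2}.$$
Let $\beta<\beta'<\frac12$, $c\in\mathcal D_K$ and $\Gamma=\int_0^1\|g_r\|_{L^{3/2}(\mathbb P^c)}dr$. Then, for $l\in\mathcal D$,
$$\mathbb E^c\int_0^1|Z|^2dr\le C(h^{-\beta'}+\Gamma),\qquad\Big\|\sup_t|A^Z_t(l)|\Big\|_{L^p(\mathbb P^c)}\le C(h^{-\beta'}+\Gamma)\|l\|_E .$$
The constant depends on $(D_m)$ and $K$, but not on $h$.

*Proof.* Put $\varepsilon=(\beta'-\beta)/4$ and $H=h^{-\beta/2-\varepsilon}$. Write $\delta_iX=X_{t_{i+1}}-X_{t_i}$, and set
$$s_i=[\delta_iY]_{2,t_i},\qquad S^2=\sum_i\mathbb E^cs_i^2,\qquad Q=\sum_i\mathbb E^c|\delta_iY|^2 .$$
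By homogeneity we may assume $\|l\|_E\le2K$. Write $A=A^Z(l)$.

**Step 1: one cell.** Let $t_i\le r<t\le t_{i+1}$ and $U_s=\int_s^tP^c_{s,u}(\nabla v_u\,l_u)\,du$. Then
$$A_t-A_r=U_r(W_r)+\int_r^t\nabla U_s(W_s)\,dW^c_s.\tag{13}$$
Define
$$\mathcal B_{s,u}(X)=\Lambda_{s,u}(W_s)[X]_{2,s}+C(u-s)^2[X]_{4,s}.$$
Insert (11), with terminal time $t$, into $U$, and apply Proposition 5(b) to each term. Subtracting a constant from $v_t$ does not change $\nabla v$. Hence
$$|U_s(W_s)|\le\mathcal B_{s,t}(Y_t-Y_s)+\int_s^t\mathcal B_{s,u}(g_u)\,du,\tag{14}$$
$$|\nabla U_s(W_s)|\le\frac{\mathcal B_{s,t}(Y_t)}{\sqrt{t-s}}+\int_s^t\frac{\mathcal B_{s,u}(g_u)}{\sqrt{u-s}}\,du .$$
For $m\ge4$ with $\frac1m\le\frac12-\frac1q$, the bounds (6) and (10) give
$$\|\mathcal B_{s,u}(X)\|_m\le C(u-s)^{\frac{1-\kappa}2}\|X\|_m,\qquad\|\mathcal B_{s,u}(X)\|_2\le C(u-s)^{\frac{1-\beta}2-\varepsilon}u^{-\frac d{2q}}\|X\|_m.\tag{15}$$

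We draw three consequences.

First, (13), the Burkholder–Davis–Gundy inequality and the first bound in (15) give $\|A_t-A_r\|_m\le C(t-r)^{(1-\kappa)/2}$. For large $m$, Kolmogorov's criterion on each cell yields
$$\Big\|\max_i\sup_{t\in I_i}|A_t-A_{t_i}|\Big\|_m\le Ch^{\frac{1-\kappa}2-\frac1m}\le C.\tag{16}$$

Second, take $t=t_{i+1}$. The second bound in (15) gives
$$\|U_{t_i}(W_{t_i})\|_2\le CH\sqrt h\,t_{i+1}^{-\frac d{2q}},\qquad\|\nabla U_s(W_s)\|_2\le Cs^{-\frac d{2q}}(\bar s-s)^{-\frac\beta2-\varepsilon}.$$
Since $d/q<1$, squaring and summing in (13) gives
$$\sum_i\mathbb E^c|\delta_iA|^2\le CH^2.\tag{17}$$

Third, put $\lambda_i=\Lambda_{t_i,t_{i+1}}(W_{t_i})$. By (14),
$$\big|\mathbb E^c[\delta_iA\mid\mathcal F_{t_i}]\big|\le\lambda_is_i+R_i,\qquad\sum_i\|\lambda_i\|_q^2\le CH^2,\qquad\sum_i\|R_i\|_2\le CH.\tag{18}$$
Here $R_i=Ch^2[\delta_iY]_{4,t_i}+\int_{I_i}\mathcal B_{t_i,u}(g_u)\,du$. The two sums are bounded as stated because $\|\lambda_i\|_q\le CH\sqrt h\,t_{i+1}^{-d/(2q)}$ and $\|R_i\|_2\le CHh\,t_{i+1}^{-d/(2q)}$.

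**Step 2: discrete energy identity.** Under $\mathbb P^c$,
$$\delta_iY=\delta_iA^Z(c-a)-\int_{I_i}g\,dr+\int_{I_i}Z\,dW^c.\tag{19}$$
Moreover,
$$Q=\mathbb E^c|Y_1|^2-|Y_0|^2-2\sum_i\mathbb E^c[Y_{t_i}\cdot\delta_iY].$$
Condition each term on $\mathcal F_{t_i}$ and use (18) with $l=c-a$. All moments of $Y$ are bounded and $q>2$, so Hölder's inequality gives
$$Q\le C(HS+H+\Gamma).\tag{20}$$

**Step 3: comparison of the two variances.** The quantities $s_i$ are computed under $\mathbb P$, whereas $Q$ is computed under $\mathbb P^c$. To compare them, use
$$P^c_{s,t}\psi-P_{t-s}\psi=\int_s^tP^c_{s,u}(c_u\cdot\nabla P_{t-u}\psi)\,du .$$
Apply Proposition 5(b) on $I_i$, with $0$ in place of $a$, with $l=c$, and with terminal function $\psi=|\phi-Y_{t_i}|^2$. This gives
$$s_i^2\le\mathbb E^c\big[|\delta_iY|^2\mid\mathcal F_{t_i}\big]+\lambda_i[\delta_iY]_{4,t_i}^2+Ch^2[\delta_iY]_{8,t_i}^2,$$
where $\lambda_i$ now corresponds to $l=c$.

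For $m=4+2/\varepsilon$ and $x\ge0$ we have $x^4\le h^{-2\varepsilon}x^2+h^2x^m$. Hence
$$[\delta_iY]_{4,t_i}^2\le h^{-\varepsilon}s_i+h[\delta_iY]_{m,t_i}^{m/2}.$$
Take $\mathbb P^c$-expectations and sum, using (10) and (18):
$$S^2\le Q+Ch^{-\varepsilon}HS+CH .$$
Combine this with (20). Since $S<\infty$ and $h^{-2\varepsilon}H^2=h^{-\beta'}$, we obtain
$$S^2+Q\le C(h^{-\beta'}+\Gamma).\tag{21}$$

**Step 4: conclusion.** Solve (19) for the stochastic integral, square and sum. The bound on $Z$ follows from (17), (21) and $\|\int_{I_i}g\,dr\|_2\le C\sqrt h$.

Next split $(A_{t_i})_i$ into a discrete $\mathbb P^c$-martingale and its compensator. By (17) and Doob's inequality, the maximum of the martingale has $L^2$ norm at most $CH$. By (18) and $\frac1p=\frac1q+\frac12$, the total variation of the compensator has $L^p$ norm at most $CHS+CH$. Together with (16) and (21), this proves the bound on $A$. ∎

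## 5. Proof of Theorem 1

### 5.1 Uniform bounds for smooth drifts

We show that, for $a,c\in\mathcal D_K$ and $l\in\mathcal D$,
$$\sup_t\|Y^a_t\|_2+\mathbb E^c\int_0^1|Z^a|^2dr\le C,\qquad\Big\|\sup_t|A_t^{Z^a}(l)|\Big\|_p\le C\|l\|_E.\tag{22}$$

We may assume $\theta\le1$. Replace $\xi_n$ by $\xi_n1_{\{|\xi_n|\le2^n\}}$, and $f_n$ by $f_n-f_n(\cdot,0,0)1_{\{|f_n(\cdot,0,0)|>2^n\}}$. This preserves $(H_\theta)$, because $|x|1_{\{|x|>2^n\}}\le2^{-n}|x|^2$.

Let $(Y^n,Z^n)$ be the grid solution with drift $a$ and data $(\xi_n,f_n)$, and set $(Y^{-1},Z^{-1})=0$. With $h=2^{-n}$, put
$$(\tilde Y,\tilde Z)=h^{-\theta}(Y^n-Y^{n-1},Z^n-Z^{n-1}).$$
This is a grid solution whose source satisfies
$$|g_r|\le L(|\tilde Y_r|+|\tilde Z_r|)+e_r\big(1+|Y^{n-1}_r|+|Z_r^{n-1}|\big),\qquad\|\tilde Y_1\|_m+\sup_r\|e_r\|_m\le C_m.\tag{23}$$

We check the hypotheses of Proposition 6. Given $t$ and $c$, let $c'=c1_{[0,t)}+a1_{[t,1]}\in\mathcal D_K$. Under $\mathbb P^{c'}$ the term $Za$ disappears from the equations on $[t,1]$, and $\mathbb P^{c'}=\mathbb P^c$ on $\mathcal F_t$. Apply (S) on $[t,1]$ under $\mathbb P^{c'}$, first to $Y^{n-1}$ and then, using (23) and Hölder's inequality, to $\tilde Y$. This gives
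$$\|Y^{n-1}_t\|_m+\|\tilde Y_t\|_m\le C_m .$$
The same argument bounds $\|Y^a_t\|_m$.

Now (12) and (G) give $\|Z^{n-1}_r\|_m\le C_m(\bar r-r)^{-1/2}$. A second application, using (23), gives the same bound for $\tilde Z_r$ and $g_r$. So Proposition 6 applies to $(\tilde Y,\tilde Z)$, uniformly in $n$ and $a$.

Fix $\beta'\in(\beta,\theta\wedge\frac12)$. Let $z_n$ and $\tilde z$ be the norms of $Z^n$ and $\tilde Z$ in $L^2(dr\otimes\mathbb P^c)$. By (23) and Hölder's inequality, $\Gamma\le C(1+\tilde z+z_{n-1})$. Proposition 6 therefore gives $\tilde z\le Ch^{-\beta'/2}(1+z_{n-1})$, and so
$$1+z_n\le\big(1+C2^{-n(\theta-\beta'/2)}\big)(1+z_{n-1}).$$
Thus $\sup_nz_n\le C$ and $\Gamma\le Ch^{-\beta'/2}$. The second estimate of Proposition 6 now yields
$$\Big\|\sup_t\big|A_t^{Z^n-Z^{n-1}}(l)\big|\Big\|_p\le C2^{-n(\theta-\beta')}\|l\|_E,$$
which is summable in $n$. By (S), $Z^n\to Z^a$ in $L^2(dr\otimes\mathbb P^a)$. Fatou's lemma gives (22).

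### 5.2 Stability and uniqueness

Let $(Y,Z)$ be any robust solution, with exponent $m_0\in(1,2]$ in (3). Reading (1) forwards and using Gronwall's lemma gives $\sup|Y|\in L^{m_0}(\mathbb P)$. Hence $\sup|Y|\in L^m(\mathbb P^c)$ for $1<m<m_0$ and all $c\in\mathcal D$. By Fatou's lemma, (3) extends to $l\in E$.

For $a\in\mathcal D_K$, put $R=A^Z(b-a)$. Then $(Y+R,Z)$ solves the classical BSDE with terminal value $\xi+R_1$ and driver $za+f(r,y-R_r,z)$.

Apply (S) to $Y+R-Y^a$ on $[t,1]$, under the measure with drift $a1_{[t,1]}$. This measure agrees with $\mathbb P$ on $\mathcal F_t$, so
$$\|Y_t-Y^a_t\|_{L^m(\mathbb P)}\le C\big\|\sup|R|\big\|_m\le C\|b-a\|_E.\tag{24}$$
Letting $a\to b$ shows that $Y$ is unique. This argument does not use $\theta>\beta$. Uniqueness of $Z$ follows from $[Y,W]=\int Z\,dr$, which we prove next.

### 5.3 Quadratic variation

Suppose $\|A^Z_1(l)\|_{L^m(\mathbb P)}\le C_0\|l\|_E$ for all $l$. Apply (K), componentwise, to the operator $\varphi\mapsto A_1^Z(\varphi l)$ on bounded Borel functions of time. If the intervals $(u_j,u_j']$ cover each point at most $N$ times, we obtain
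$$\Big\|\Big(\sum_j|A^Z_{u_j'}(l)-A^Z_{u_j}(l)|^2\Big)^{1/2}\Big\|_{L^m(\mathbb P)}\le CC_0\sqrt N\,\|l\|_E\qquad(l\in E).\tag{25}$$
Passing to the limit in Riemann sums gives, uniformly in $\eta>0$,
$$\Big\|\Big(\frac1\eta\int_0^1|A^Z_{(s+\eta)\wedge1}(l)-A^Z_s(l)|^2ds\Big)^{1/2}\Big\|_{L^m(\mathbb P)}\le CC_0\|l\|_E .$$

For a robust solution, write $A^Z(b)=A^Z(a)+A^Z(b-a)$. The first term is absolutely continuous. The second is small in the sense of the last display when $a$ is close to $b$. Hence $A^Z(b)$ has zero quadratic variation.

By Cauchy–Schwarz, $A^Z(b)$ has zero covariation with every continuous local martingale. It follows that $[Y,W]=\int Z\,dr$.

Mollification shows that the extension of $A^Z$ agrees with the Lebesgue integral on $C_c$. Since $E_0$ embeds continuously in $E$, assertion 3 follows.

### 5.4 Existence and convergence

Take $K>\|b\|_E$ and $a,a'\in\mathcal D_K$. By (22), $(Y^{a'},Z^{a'})$ is a robust solution for the drift $a'$. It has all moments, so (24) holds with $m=p$:
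$$\sup_t\|Y^a_t-Y_t^{a'}\|_{L^p(\mathbb P)}\le C\|a-a'\|_E.\tag{26}$$

Let $M=\int(Z^a-Z^{a'})\,dW$, and fix $a_0\in\mathcal D$. The two equations give
$$dM=d(Y^a-Y^{a'})+dA^{Z^a}(a-a_0)-dA^{Z^{a'}}(a'-a_0)+G\,dr,$$
where $G=(Z^a-Z^{a'})a_0+f(\cdot,Y^a,Z^a)-f(\cdot,Y^{a'},Z^{a'})$. By (22), the norm of $G$ in $L^2(dr\otimes\mathbb P)$ is at most $C(1+\|a_0\|_\infty)$.

Apply Burkholder's square-function inequality to $M$ along the uniform partition with $N$ cells. Using (22), (25) and (26),
$$\|M_1\|_{L^p(\mathbb P)}\le C\Big(N\|a-a'\|_E+\|a-a_0\|_E+\|a'-a_0\|_E+\frac{1+\|a_0\|_\infty}{\sqrt N}\Big).$$
Let $a,a'\to b$, then $N\to\infty$, then $a_0\to b$. Since $p>1$, it follows that $Z^a$ converges in $L^p(\mathbb P;L^2(dr))$ to some $Z$.

By Fatou's lemma and (22), $Z$ is square integrable and satisfies (3) with $m=p$, for every $K$. The decomposition
$$A^{Z^a}(a)-A^Z(b)=A^{Z^a}(a-a_0)+A^{Z^a-Z}(a_0)+A^Z(a_0-b)$$
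shows that $A^{Z^a}(a)\to A^Z(b)$ in $L^p(\mathbb P;C[0,1])$.

By (26), the remaining terms on the right of (1) converge in the same space. Hence so does $Y^a$, and the limit $(Y,Z)$ is a robust solution. Letting $a'\to b$ in (26) completes the proof. ∎

## 6. Proof of Corollary 2, and comparison with [IR]

Proposition 5(a) gives $\|W_t-W_s\|_{m,K}\le C|t-s|^{1/2}$. By Kolmogorov's criterion, the $\gamma$-Hölder norm of $W$ has finite $\|\cdot\|_{m,K}$ norm for all $\gamma<\frac12$ and all $m,K$.

Define $\xi_n$ and $f_n$ by replacing the path argument with its piecewise linear interpolation on the grid of level $n$. Leave the argument $x$ unchanged. This gives $(H_\theta)$ for every $\theta<\alpha/2$, so Theorem 1 applies.

The hypotheses are preserved when the equation is restarted at $(t,\omega)$. For smooth $a$, the classical flow property gives $Y^a_t=u^a(t,W)$, where $u^a$ is defined as $u$ is. By Theorem 1, $u^a(t,\omega)\to u(t,\omega)$ for every $(t,\omega)$ as $a\to b$. Hence $Y_t=u(t,W)$.

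The laws of the diffusions with drifts $a\to b$ are tight, by the moment bound above. Proposition 5(b), with $c=a'$ and $l=a'-a$, gives
$$\|P^{a'}_{s,t}\phi-P^a_{s,t}\phi\|_\infty\le C\|a'-a\|_E\|\phi\|_\infty .$$
So the finite-dimensional distributions converge, and the laws converge weakly. The Feynman–Kac formula for smooth $a$ passes to the limit by uniform integrability. ∎

**The uniqueness class of [IR].** Let $Y=u(t,W_t)$ be an IR-solution with $u\in C([0,1];H^{1+\delta}_{p_0})$. The parameters of [IR] satisfy $\beta_0<\delta<1-\beta_0$, $d/\delta<p_0<q$ and $p_0\ge2$.

Take $\beta_0<\beta<\beta_1$, both close to $\beta_0$. Then $Z=\nabla u(t,W_t)$, and the product estimate [IR, Lemma 2.4] gives
$$\|\nabla u_t\,l_t\|_{B^{-\beta_1}_{p_0,1}}\le C\|\nabla u_t\,l_t\|_{H^{-\beta}_{p_0}}\le C\|\nabla u_t\|_{H^\delta_{p_0}}\|l_t\|_{H_q^{-\beta}}\le C\|l\|_E .$$
By (9), condition (3) holds. So this solution is robust, and it coincides with ours.

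## 7. Proof of Theorem 3

It suffices to construct scalar examples. Choose
$$\max(\theta,\beta/2)<\gamma'<\gamma<\beta,\qquad\eta>0\ \text{ with }\ (2+\eta)\theta<2\gamma'.$$
Let $N_k=2^{k^2}$ and $J_k=[1-2^{-k},1-2^{-k-1})$, and let $J_k'$ be the middle half of $J_k$. Choose continuous functions $0\le\psi_k\le1$, supported in the interior of $J_k$ and equal to $1$ on $J_k'$. Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. For a large $k_0$, put
$$b(t,x)=\sum_{k\ge k_0}\psi_k(t)\,N_k^\gamma\,\chi(x/k)\sin(N_kx_1)\,e_1 .$$

The $j$-th Littlewood–Paley block of $\chi(x/k)\sin(N_kx_1)$ has $L^q$ norm at most $Ck^{d/q}\min(1,2^j/N_k)$. So the $k$-th summand has $E$-norm at most $Ck^{d/q}N_k^{\gamma-\beta}$. Hence the partial sums $b^{(k)}\in\mathcal D$ converge to $b$ in $C([0,1];B^{-\beta}_{q,1})$.

Suppose the drift is bounded by $N^\gamma$ on an interval $I$. Itô's formula for $\cos(2NW^1)$ gives
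$$\Big\|\int_I\sin^2(NW^1_r)\,dr-\frac{|I|}2\Big\|_{L^2}\le C\big(N^{-2}+N^{-1}|I|^{1/2}+N^{\gamma-1}|I|\big).\tag{27}$$
The same bound holds conditionally on the past of $I$.

### Non-existence

Choose powers of two $\tau_k\asymp N_k^{-2\gamma'}$ and $h_k\asymp N_k^{-2-\eta}$. We drop the index $k$ when it is fixed.

Divide $J_k'$ into consecutive windows $[u_j,u_{j+1})$ of length $\tau$. Put $\underline r=h\lfloor r/h\rfloor$ and
$$T_j=\int_{u_j}^{u_{j+1}}\sin(NW^1_{\underline r})\,dW^1_r,\qquad G_j=\{T_j>N^\gamma\tau/4\}.$$
The event $G_j$ depends only on the values of $W$ on the grid of mesh $h$. It tests for the presence of the drift, as follows.

Under $\mathbb P$, we have $\mathbb P(G_j)\le\exp(-N^{2\gamma}\tau/32)$. Hence $\mathbb P(\bigcup_jG_j)\to0$ as $k\to\infty$.

Under $\mathbb P^{b^{(k)}}$, condition on $\mathcal F_{u_j}$ and suppose $|W_{u_j}|\le k/2$. Then:

- Since $N^\gamma\tau\to0$, the path stays in $B(0,k)$ during the window with probability $1-o(1)$.
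- The martingale part of $T_j$ is $O(\sqrt\tau)=o(N^\gamma\tau)$ in $L^2$.
- We have $N|W_r-W_{\underline r}|=O(N\sqrt h+N^{1+\gamma}h)=o(1)$ in $L^1$.

By (27), $T_j/(N^\gamma\tau)\to\frac12$ in conditional probability. So $G_j$ has conditional probability $1-o(1)$, uniformly in $j$ and in the conditioning.

Let $\zeta_k=(-1)^j$ if $G_j$ is the first of these events to occur, and $\zeta_k=0$ if none occurs. Set
$$\xi=\sum_{k\ge k_0}h_k^\theta\zeta_k .$$
The sum of the terms with $h_k\ge2^{-n}$ is of level $n$ and approximates $\xi$ uniformly within $C2^{-n\theta}$. Thus $(H_\theta)$ holds.

Suppose a robust solution exists. By (24), $Y_t=\lim_m\mathbb E^{b^{(m)}}[\xi\mid\mathcal F_t]$. At the left endpoint $u_j$ of a window in $J_k'$, this gives
$$Y_{u_j}=\sum_{k'<k}h_{k'}^\theta\zeta_{k'}+h_k^\theta\,\mathbb E^{b^{(k)}}[\zeta_k\mid\mathcal F_{u_j}]+o(h_k^\theta),$$
with a uniform error term.

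With $\mathbb P$-probability $1-o(1)$, no earlier $G_i$ has occurred and $|W_{u_j}|\le k/2$. On that event the conditional expectation equals $(-1)^j+o(1)$. So $\mathbb EY_{u_j}$ alternates with amplitude about $h_k^\theta$, and for some $c_0>0$,
$$\sum_j\big|\mathbb EY_{u_{j+1}}-\mathbb EY_{u_j}\big|\ge c_0\,2^{-k}h_k^\theta/\tau_k\longrightarrow\infty .$$
By (1), the left side equals $\mathbb EA_1^Z(\varphi b)$ for a deterministic step function $\varphi$ with $|\varphi|\le1$. By (3), it is at most $C\|b\|_E$. This is a contradiction.

### Non-uniqueness

The construction is an arbitrage against $W-\int b\,dr$, in the spirit of the known arbitrages for non-semimartingales [R]. Put $\vartheta_t=\sum_k1_{J_k}(t)\sin(N_kW^1_t)$ and
$$X_t=1+\int_0^t\vartheta_r\,dW^1_r-\int_0^t\vartheta_r\,b^1(r,W_r)\,dr\qquad(t<1).$$
The last integrand is nonnegative. By (27), its integral over $J_k'$ tends to infinity in probability. Hence $X_t\to-\infty$ almost surely as $t\uparrow1$, and the first zero $\varrho$ of $X$ satisfies $\varrho<1$.

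Set $Y=X_{\cdot\wedge\varrho}$ and $Z=\vartheta1_{[0,\varrho]}e_1^*$. Then $Y_0=1$, $Y_1=0$ and $|Z|\le1$. Moreover,
$$A_t^Z(l)=\sum_k\int_0^{t\wedge\varrho}1_{J_k}(r)\sin(N_kW^1_r)\,l^1(r,W_r)\,dr .$$

Multiplication by $\sin(N_kx_1)$ is bounded on $H^{-\beta}_q$. By (9), with $\beta_1$ slightly larger than $\beta$, each summand therefore extends continuously to $C([0,1];H_q^{-\beta})$.

On $\{\varrho\le1-2^{-k}\}$, all summands of index at least $k$ vanish for every $l$. The probability of this event tends to $1$. So $A^Z$ extends continuously for uniform convergence in probability.

Approximating $b$ by $b^{(k)}$ gives $A^Z(b)=\int_0^{\cdot\wedge\varrho}\vartheta_r\,b^1(r,W_r)\,dr$. This process has finite variation, and $Y-Y_0+A^Z(b)=\int Z\,dW$ is a square-integrable martingale. Thus $Y$, and every real multiple of $Y$, is an IR-solution with $\xi=0$ and $f=0$. ∎
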